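# Beyond the Liar and Yablo: countable paradoxes have no classification by forbidden patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjectures of Walicki and of Beringer and Schindler say that every paradox contains the pattern of the Liar or of Yablo's paradox. We construct an explicit countable acyclic digraph that has no kernel, although each of its rays is dominated by at most one vertex. This refutes Walicki's conjecture for countable digraphs and the Beringer–Schindler conjecture for arithmetic. Both were left open by Zeng's recent counterexamples. We then show that no countable, or even analytic, list of forbidden patterns characterizes kernel-perfect digraphs or dangerous digraphs. Kernel-perfectness is $\mathbf\Pi^1_2$-complete already for safe digraphs, and the class of countable dangerous digraphs is neither analytic nor coanalytic.

## 1. Introduction

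A *kernel* of a digraph is a set $K$ of vertices such that $v\in K$ if and only if no successor of $v$ is in $K$. Read each vertex as the sentence "all my successors are false". A kernel is then a consistent choice of *true* vertices, and a digraph without one is a paradox. A digraph is *kernel-perfect* if all its induced subgraphs have kernels.

More generally, a *Boolean network* on a digraph is a system of equations $x_v=f_v(x_w:v\to w)$, one for each vertex, with arbitrary Boolean functions $f_v$. The digraph is *dangerous* if some network on it has no solution. A digraph that is not kernel-perfect is dangerous.

The classical paradoxes are the odd directed cycles (the Liar) and Yablo's digraph $(\omega,<)$ [13]. The basic question is whether they account for all paradoxes and, if not, what the complete list is.

A *ray* is a one-way infinite directed path. A vertex $v$ *dominates* a ray if infinitely many paths from $v$ to the ray pairwise share only $v$. Following Walicki [12], a digraph is *safe* if it has no odd cycle and no ray contains infinitely many vertices that dominate it. Note that "safe" is not defined as the negation of "dangerous".

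### Previous results

Finitely branching digraphs without odd cycles are kernel-perfect (Richardson [10]). A finitely branching digraph is dangerous exactly when it has a cycle (Rabern, Rabern and Macauley [9]). For infinite branching there are three main problems.

1. **Walicki's conjecture** [12] says that every safe digraph is kernel-perfect. He proved it for finitely many ends. Dyrkolbotn, Claude and Walicki [4] proved it for countably many ends, under the weaker hypothesis of parity-safety.
2. **The Beringer–Schindler conjecture** [2, Conj. 4.24] concerns first-order arithmetic with a truth predicate. It says that the reference graph of a paradoxical sentence contains a cycle or has Yablo's digraph as a finitary minor. Hsiung [5] proved necessary conditions in this direction.
3. **The classification problem** [9] asks which digraphs are dangerous. Rabern and Rabern [8] ask for a description by a "small" set of excluded subgraphs, and single out the countable case.

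Zeng [14] recently found a countable acyclic dangerous digraph with no dominated ray, refuting Beringer's version [1] of the second conjecture for arbitrary networks. The network is defined using the axiom of choice. It yields a safe digraph of cardinality $2^{\aleph_0}$ with no kernel. As Zeng notes [14, Remark 6.3 and §7.3], this gives no countable digraph without a kernel and does not settle the Beringer–Schindler conjecture. It also leaves open whether a longer list of patterns would suffice.

### New results

**Theorem A.** *There is a countable acyclic digraph $G$, with primitive recursive edge relation, that has no kernel and in which every ray is dominated by at most one vertex. It has no finitary Yablo minor, and it is the reference graph of a paradoxical sentence of arithmetic with a truth predicate.*

So the countable case of Walicki's conjecture and the Beringer–Schindler conjecture are false. The proof is elementary and uses no choice.

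For the remaining results we work in ZFC and regard digraphs on a fixed countably infinite vertex set as points of $2^{\omega\times\omega}$.

**Theorem B.** *There is a continuous map $T\mapsto D_T$ from trees on $\omega$ to countable safe acyclic digraphs such that $D_T$ is dangerous if and only if $T$ is well-founded. The class of countable dangerous digraphs is neither analytic nor coanalytic.*

**Theorem C.** *Kernel-perfectness of countable digraphs is $\mathbf\Pi^1_2$-complete. It remains so for digraphs without odd cycles in which every ray is dominated by at most one vertex. For acyclic digraphs of this kind it is $\mathbf\Sigma^1_1$-hard.*

Thus safety does not lower the complexity of kernel-perfectness at all.

**Corollary D.** *Let $\mathcal F$ be a countable, or more generally analytic, family of countable digraphs. Let $\sqsubseteq$ be an analytic relation, such as containment as a subgraph, induced subgraph, subdivision, minor or finitary minor. Then each of the following fails for some countable safe acyclic digraph $D$:*

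- *$D$ is dangerous if and only if $F\sqsubseteq D$ for some $F\in\mathcal F$;*
- *$D$ is not kernel-perfect if and only if $F\sqsubseteq D$ for some $F\in\mathcal F$.*

This answers the problem of [8] negatively whenever "small" means countable or analytic.

The existence of a kernel was known to be $\Sigma^1_1$-complete [3]. That property is not hereditary, and the result does not exclude obstruction theorems for the two properties above.

We borrow two ideas. Deriving a contradiction from an infinite descent through a tree of gadgets is the scheme of [14]. Ruling out a list of obstructions by a complexity bound follows Todorčević and Vidnyánszky [11].

Throughout, $|t|$ is the length of a sequence $t$, $tj$ is $t$ with $j$ appended, and $t^-$ is $t$ without its last entry.

## 2. A countable paradox: proof of Theorem A

We use a tree of lists of sentences. Each sentence says that the later members of its list are false *up to position $m$*. Here $m$ is the position of the second true member of another list, attached to that sentence. Each such search is finite, so a ray of vertices of finite out-degree can carry it out.

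A *node* is a nonempty, finite, strictly increasing sequence of positive integers. A node $t$ with last entry $k$ *owns* the vertices
$$y_t,\qquad d_t,\qquad b_{t,j}\ (j\ge k),\qquad a_{t,j}\ (j>k),\qquad p_{t,i,j}\ (k<i<j),$$
and also $\bar y_t$ if $|t|\ge2$. The edges of $G$ are the following, for all meaningful indices:
$$
\begin{aligned}
&y_t\to b_{t,k}\to a_{t,k+1}\to b_{t,k+1}\to a_{t,k+2}\to\cdots\qquad(\text{the \emph{spine} of }t),\\
&a_{t,j}\to y_{t^-j},\qquad b_{t,j}\to p_{t,i,j},\qquad b_{t,k}\to d_t\to p_{t,i,j},\\
&p_{t,i,j}\to\bar y_{ti},\qquad p_{t,i,j}\to\bar y_{tj},\qquad \bar y_t\to y_t .
\end{aligned}
$$
The *list* of $t$ is $(y_{tj})_{j>k}$.

**Lemma 2.1.** *$G$ has no kernel.*

*Proof.* Suppose it has one. Then $p_{t,i,j}$ is true exactly when $y_{ti}$ and $y_{tj}$ are both true. So $d_t$ is true exactly when the list of $t$ has fewer than two true members.

Let $t$ have last entry $k$. Put $m(t)=k$ if $d_t$ is true. Otherwise let $m(t)$ be the second smallest $j$ with $y_{tj}$ true. In both cases $b_{t,m(t)}$ is the first $b$-vertex of the spine that has a true successor off the spine. In particular it is false. We claim that
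$$y_t\text{ is true}\iff y_{t^-j}\text{ is false for all } j \text{ with } k<j\le m(t).\tag{1}$$

If the right side holds, go backwards along the spine from $b_{t,m(t)}$. Each $a$-vertex is true and each $b$-vertex is false, so $y_t$ is true.

If instead $y_{t^-j}$ is true with $k<j\le m(t)$, then $a_{t,j}$ is false. Going backwards from there, each $b$-vertex is true and each $a$-vertex is false, so $y_t$ is false. This proves (1).

By (1), a member of a list is true whenever all later members are false. Hence every list has infinitely many true members.

Choose a node $s$ with $m(s)$ least. The first two true members of its list are $y_{sk}$ and $y_{sj}$, where $k<j=m(s)$. Applying (1) to $t=sk$ gives $m(sk)<j=m(s)$, a contradiction. ∎

**Lemma 2.2.** *$G$ is acyclic, and every ray is dominated by at most one vertex.*

*Proof.* An edge that changes the owner leads to a child or to a later sibling of the owner. There is no cycle among the vertices of one owner. So $G$ is acyclic.

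Let $V_t$ consist of the vertices owned by $t$ or by an extension of $t$, except $\bar y_t$. Every edge entering $V_t$ ends at $y_t$. Therefore, if a ray has a tail in $V_t$, every vertex dominating it lies in $V_t$.

Along a ray the lengths of the owners never decrease. Once they exceed $n$, the first $n$ entries of the owner stay fixed. If the lengths are unbounded, the ray has tails in sets $V_t$ with $|t|$ arbitrarily large. No vertex lies in all of these, so none dominates the ray.

Otherwise the owners along some tail are all children of one sequence $s$. This tail contains no $p$-vertex. A dominating vertex has infinite out-degree, so it is some $d_t$. Every vertex reached from $d_t$, other than $d_t$ and the $p_{t,i,j}$, has an owner longer than $t$. Hence $|t|\le|s|$, and in particular $s$ is a node. The tail lies in $V_s$, so $d_t\in V_s$. Thus $t=s$. ∎

**No Yablo minor.** A finitary Yablo minor, in the sense of [2] or [1], provides the following (see [14, Def. 2.5]). There are disjoint finite sets $C_0,C_1,\dots$ and a chosen edge from $C_m$ to $C_n$ for all $m<n$. Within each $C_n$, the endpoint of every chosen incoming edge reaches the starting point of every chosen outgoing edge.

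The chosen edges from $C_n$ to $C_{n+1}$ then join up to form a ray. Each $C_m$ has a vertex at which infinitely many chosen edges start. Prolonging these edges inside their target sets shows that this vertex dominates the ray. So the ray has infinitely many dominating vertices, which Lemma 2.2 excludes.

**Arithmetic.** Number the vertices of $G$ so that its edge relation $E$ is primitive recursive. The diagonal lemma gives a formula $\varphi$ with
$$\varphi(x)\leftrightarrow\forall w\,\bigl(E(x,w)\to\neg \mathrm{Tr}\ulcorner\varphi(\dot w)\urcorner\bigr).$$
In the standard model, the truth value of $\varphi(\bar v)$ depends precisely on which of the sentences $\varphi(\bar w)$ with $v\to w$ lie in the extension of $\mathrm{Tr}$. Every vertex is reachable from $y_{(1)}$, so $G$ is the reference graph of the sentence assigned to $y_{(1)}$. An extension of $\mathrm{Tr}$ satisfying the Tarski biconditionals for all the $\varphi(\bar v)$ would give a kernel of $G$. So this sentence is paradoxical, and Theorem A is proved. ∎

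## 3. Tools

We use the following standard compactness fact.

**(F)** *A system of Boolean equations $x_v=f_v(\dots)$ has a solution if each $f_v$ depends on finitely many unknowns and the dependence relation is acyclic.*

Indeed, each equation is a closed condition, and finitely many can be solved by recursion.

### Labelling a forest

Consider a forest in which every node has finitely many ancestors. Give each node $t$ a nonempty set $X_t$. For each tuple $z=(z_c)$ with $z_c\in X_c$, indexed by the children $c$ of $t$, let a set $R_t(z)\subseteq X_t$ be given. A *labelling* is a family $(x_t)$ with $x_t\in R_t((x_c)_c)$ for all $t$. Define
$$A_t^0=X_t,\qquad A_t^{\alpha+1}=\bigcup\Bigl\{R_t(z):z\in\prod_cA_c^\alpha\Bigr\},\qquad A_t^\lambda=\bigcap_{\alpha<\lambda}A_t^\alpha\quad(\lambda\text{ a limit}).$$
These sets decrease with $\alpha$.

Given ultrafilters $\mathcal D_c$ on the sets $X_c$, a *box* is a product $\prod_cE_c$ with all $E_c\in\mathcal D_c$. Call $R_t$ *tame* if, for every choice of ultrafilters, there is $x\in X_t$ such that every box contains some $z$ with $x\in R_t(z)$.

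A function with finite range is tame. Otherwise each value would be missed on some box, and the intersection of these finitely many boxes would miss every value.

**Lemma 3.1.** *A labelling exists if all the sets $A_t^\alpha$ are nonempty. This is the case if every $R_t$ is tame.*

*Proof.* Take $\alpha$ with $A_t^\alpha=A_t^{\alpha+1}$ for all $t$. Label each root by an element of its set $A^\alpha_t$. Every label in $A_t^\alpha$ is produced by labels in the sets $A_c^\alpha$, so we can continue level by level.

Now assume tameness. Let $\alpha>0$, and suppose all sets of index below $\alpha$ are nonempty. Choose $\mathcal D_c$ containing $A_c^\beta$ for all $\beta<\alpha$. The element given by tameness lies in $\bigcap_{\beta<\alpha}A_t^{\beta+1}=A_t^\alpha$. ∎

### Coding well-foundedness

Trees $T\subseteq\omega^{<\omega}$ are assumed nonempty, and a *branch* is an infinite branch. Let $T^\uparrow$ be the tree of sequences that are coordinatewise at least some member of $T$ of the same length. By König's lemma, $T^\uparrow$ has a branch if and only if $T$ does.

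A *block* is a sequence outside $T^\uparrow$ whose proper initial segments all lie in $T^\uparrow$. Let $B(T)$ be the set of finite concatenations of blocks, including the empty sequence. Whether $t\in B(T)$ is decided by the membership in $T$ of finitely many sequences of length at most $|t|$.

**Lemma 3.2.** *Let $B=B(T)$. If $T$ is well-founded, every infinite sequence has infinitely many initial segments in $B$. If $T$ is ill-founded, there is a set $H$ with $B\subseteq H\subseteq\omega^{<\omega}$ such that:*

- **(H1)** *if $t\in H$, then $tk\in H\setminus B$ for all but finitely many $k$;*
- **(H2)** *if $t\in H\setminus B$, then $t^-\in H$;*
- **(H3)** *every infinite sequence has infinitely many initial segments in $H$.*

*Proof.* Cut an infinite sequence into blocks from the left. Either this goes on forever, or what remains is a branch of $T^\uparrow$. This gives the first assertion.

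Every finite $t$ is uniquely a concatenation of blocks followed by a remainder in $T^\uparrow$, and $t\in B$ exactly when the remainder is empty. If $T$ is ill-founded, put $t\in H$ when the remainder extends to a branch of $T^\uparrow$. Then $B\subseteq H$, and (H2) and (H3) are immediate. Increasing one entry of a branch of $T^\uparrow$ gives another branch, which proves (H1). ∎

We also use two standard facts [6]. The set of ill-founded trees is $\mathbf\Sigma^1_1$-complete, so the set of well-founded trees is not analytic. For trees $S$ on $2\times\omega$, with sections $S(\pi)=\{s:(\pi{\restriction}|s|,s)\in S\}$, the condition "$S(\pi)$ is ill-founded for every $\pi\in2^\omega$" is $\mathbf\Pi^1_2$-complete. The second fact is the tree normal form for $\mathbf\Pi^1_2$ sets.

## 4. Dangerous digraphs: proof of Theorem B

### 4.1 The construction

Fix $T$ and put $B=B(T)$. The *gadget* has vertices $r_{t,j}$ and $q_{t,j,k,i}$, where $t\in\omega^{<\omega}$ and $i,j,k\in\omega$, with $i,j\le k$ for the $q$-vertices. Its edges are
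$$r_{t,j}\to q_{t,j,k,i}\to r_{tk,l}\qquad(l\in\omega).$$
Its *outputs* are the vertices $r_{s,l}$ with $s\in B$.

The digraph $D_T$ has one copy of the gadget for each finite sequence $w$ of pairs $(t,j)$. In copy $w$, the vertex $r_{t,j}$ and all the $q_{t,j,k,i}$ also point to every output of the *child copy* $w(t,j)$. This digraph is countable and acyclic, and it depends continuously on $T$.

**$D_T$ is safe.** The only predecessor of $q_{t,j,k,i}$ is $r_{t,j}$. So a path entering copy $w(t,j)$ contains the vertex $r_{t,j}$ of copy $w$, unless it starts at some $q_{t,j,k,i}$ of that copy. It follows that a ray visiting infinitely many copies is not dominated.

Any other ray eventually stays in one copy, where it follows some $g\in\omega^\omega$. A vertex of that copy is separated from a tail of the ray by the finite set $\{r_{g\restriction n,j}:j\le g(n)\}$, for large $n$. So a dominating vertex must be $r_{t,j}$ or some $q_{t,j,k,i}$ in the parent copy, for one fixed pair $(t,j)$. At most two of these lie on the ray.

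**The equations.** Given an assignment and a copy, write $x_t\in2^\omega$ for the values of $(r_{t,j})_j$. Write $z_{t,j}\in Z:=(2^\omega)^B$ for the values of the outputs of the child copy indexed by $(t,j)$. After eliminating the $q$-vertices, the equations of any network on this copy take the form
$$x_t(j)=\Phi_{t,j}\Bigl(z_{t,j},\ \bigl(\phi_{t,j,k}(z_{t,j},x_{tk})\bigr)_{k\ge j}\Bigr),\tag{2}$$
where $\phi_{t,j,k}$ takes values in the finite set $2^{k+1}$.

### 4.2 If $T$ is well-founded, $D_T$ is dangerous

Fix an injection $\mathrm{code}:\omega_1\to2^\omega$ and a left inverse $\mathrm{val}:2^\omega\to\omega_1$. For each $\alpha<\omega_1$, enumerate the ordinals $\le\alpha$ as $\alpha[0],\alpha[1],\dots$, allowing repetitions.

Put $h(t)=0$ for $t\in B$, and $h(t)=\sup_k(h(tk)+1)$ otherwise. This recursion is well-founded by Lemma 3.2. Choose $\gamma<\omega_1$ greater than every $h(t)$. For $z=(z_s)_{s\in B}\in Z$ let
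$$\Lambda(z)=\Bigl(\sup_{s\in B}\mathrm{val}(z_s)\Bigr)+\gamma .$$

In each copy, write $\alpha_{t,j}=\Lambda(z_{t,j})$ and impose these equations.

- The vertex $q_{t,j,k,i}$ is true if and only if $\mathrm{val}(x_{tk})<\alpha_{t,j}[i]$.
- Let $\xi$ be the least ordinal $\alpha_{t,j}[i]$ for which $q_{t,j,k,i}$ is true for all large $k$. Then $x_t(j)=\mathrm{code}(\xi)(j)$. If there is no such ordinal, $x_t(j)=0$.

This is a network on $D_T$. Suppose it has a solution. Choose a copy whose outputs have the least value of $\Lambda$. This value is $\sigma+\gamma$, where $\sigma=\sup_{s\in B}\mathrm{val}(x_s)$. By minimality, all $\alpha_{t,j}\ge\sigma+\gamma$ in this copy.

Let $\xi_t$ be the least ordinal that exceeds $\mathrm{val}(x_{tk})$ for all large $k$. The equations give
$$\xi_t\le\sigma+\gamma\ \Longrightarrow\ \mathrm{val}(x_t)=\xi_t.\tag{3}$$

We show $\mathrm{val}(x_t)\le\sigma+h(t)$ by induction on $h(t)$. For $t\in B$ this holds by the definition of $\sigma$. For $t\notin B$, every $k$ satisfies $\mathrm{val}(x_{tk})\le\sigma+h(tk)<\sigma+h(t)$. So $\xi_t\le\sigma+h(t)$, and (3) applies.

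All the values $\mathrm{val}(x_t)$ are therefore below $\sigma+\gamma$, so (3) applies to every $t$. Hence every $t$ has a child $tk$ with $\mathrm{val}(x_{tk})<\mathrm{val}(x_t)$. This is an infinite descent of ordinals, a contradiction.

### 4.3 If $T$ is ill-founded, $D_T$ is not dangerous

Fix any network. For a copy $w$ and child outputs $z=(z_{t,j})$, let $R_w(z)$ be the set of tuples $(x_s)_{s\in B}$ that extend to a solution of (2). A labelling of the tree of copies gives a solution of the network. By Lemma 3.1 it suffices to show that each $R_w$ is tame.

Fix $w$ and ultrafilters $\mathcal D_{t,j}$ on $Z$. For a finite-valued function of $z_{t,j}$, "$\lim$" denotes its limit along $\mathcal D_{t,j}$.

Take $H$ from Lemma 3.2. Call $tk$ an *exit* if $t\in H$ and $tk\notin H\setminus B$. By (H1), each $t\in H$ has only finitely many exits among its children. For $t\in H$, let $H_t$ be the tree of sequences reached from $t$ without stepping onto an exit. By (H2), the trees $H_s$ with $s\in B$ partition $H$.

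A *message* at an exit $tk$ is a tuple $(\mu_{tk}^j)_{j\le k}$ of elements of $2^{k+1}$. Each exit has finitely many possible messages. Given messages, the *frozen equations* at $t\in H$ are obtained from (2) by replacing $\phi_{t,j,k}(z_{t,j},x_{tk})$ with $\mu^j_{tk}$ whenever $tk$ is an exit.

**Step 1.** *Let $s\in B$, and fix messages $\mu$ at the exits whose parents lie in $H_s$. There is $\Psi_s(\mu)\in2^\omega$ such that every box contains some $z$ for which the frozen equations on $H_s$ have a solution with $x_s=\Psi_s(\mu)$.*

First fix $z$. The frozen equations at $t$ express $x_t$ as a function of the values $x_{tk}$ at non-exit children. Each $x_{tk}$ enters only through the $k+1$ finite-valued functions $\phi_{t,j,k}(z_{t,j},\cdot)$ with $j\le k$. Given any ultrafilter for $x_{tk}$, these are all constant on one of its members. So the function giving $x_t$ is tame. By Lemma 3.1, the frozen equations on $H_t$ are solvable for every $z$ and every $t\in H_s$.

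For a non-exit child $sk$ and a box $E=\prod E_{t,j}$, let $Y_k(E)$ be the set of values of $x_{sk}$ in solutions of the frozen equations on $H_{sk}$ with $z\in E$. These sets are nonempty, and $Y_k(E\cap E')\subseteq Y_k(E)\cap Y_k(E')$. Choose an ultrafilter $\mathcal U_k$ containing all of them.

In the frozen equation for $x_s(j)$, replace each remaining $\phi_{s,j,k}(z_{s,j},x_{sk})$ by its $\mathcal U_k$-limit in $x_{sk}$. The right side becomes a function $\psi_j$ of $z_{s,j}$ alone. Put $\Psi_s(\mu)(j)=\lim\psi_j$.

Given a box $E$, first choose each $z_{s,j}\in E_{s,j}$ with $\psi_j(z_{s,j})=\Psi_s(\mu)(j)$. Then choose each $x_{sk}\in Y_k(E)$ so that the $k+1$ functions $\phi_{s,j,k}(z_{s,j},\cdot)$ attain their $\mathcal U_k$-limits at it. Finally, choose solutions on the trees $H_{sk}$ witnessing $x_{sk}\in Y_k(E)$. These trees involve disjoint sets of coordinates of $z$, so the choices combine. This proves Step 1.

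**Step 2: choosing the messages.** Given messages $\mu$ at all exits, define $\hat x_t$ for $t\in B$ and for $t\notin H$ as follows.

- For $s\in B$, put $\hat x_s=\Psi_s(\mu)$.
- For $t\notin H$, let $\hat x_t(j)$ be the $\lim$ of the right side of (2), with $\hat x_{tk}$ in place of $x_{tk}$.

By (H2), the children of a sequence outside $H$ lie in $B$ or outside $H$. By (H3), the recursion is well-founded. In particular $\hat x$ is defined at every exit. We want
$$\mu_{tk}^j=\lim\phi_{t,j,k}(\,\cdot\,,\hat x_{tk})\qquad\text{for all exits }tk\text{ and all }j\le k.\tag{4}$$

The exits form a forest under extension. By construction, $\hat x_{tk}$ depends only on the messages at the children of $tk$ in this forest. So (4) prescribes each message as a finite-valued function of the messages at its children. Such functions are tame, and Lemma 3.1 gives a solution $\mu$ of (4). Fix it.

**Step 3: $(\hat x_s)_{s\in B}$ witnesses tameness.** Given a box, shrink each $E_{t,j}$ as follows. If $t\notin H$, require that the limit defining $\hat x_t(j)$ be attained throughout $E_{t,j}$. If $t\in H$, require the same of the finitely many limits in (4) with these $t$ and $j$.

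Apply Step 1 to the smaller box on each of the disjoint trees $H_s$. For $t\notin H$, put $x_t=\hat x_t$ and choose any $z_{t,j}\in E_{t,j}$. Then $x_t=\hat x_t$ wherever the latter is defined, so (2) holds outside $H$. On $H$ the frozen equations hold, and by (4) they agree with (2).

So $R_w$ is tame, and $D_T$ is not dangerous.

### 4.4 Conclusion

The set of well-founded trees is not analytic, so neither is the class of dangerous digraphs.

Now consider the digraph on $\omega^{<\omega}$ with $s\to t$ whenever $s\subsetneq t\in T$. If $T$ is ill-founded, it contains Yablo's digraph and is dangerous. If $T$ is well-founded, every network on it can be solved by recursion. So the class is not coanalytic either. ∎

## 5. Kernel-perfect digraphs: proof of Theorem C

We modify $G$ in two ways. Only some of the vertices $d_t$ stay attached. In addition, the spines branch, and an induced subgraph can use only one direction in each spine.

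### 5.1 The construction

Fix a tree $S$ on $2\times\omega$. Write $\prec$ for "is a proper initial segment of". A *node* is now a nonempty sequence $t=(u_1,\dots,u_n)$ of nonempty binary words with $u_1\prec\dots\prec u_n$. Put $u(t)=u_n$ and $\|t\|=(|u_1|,\dots,|u_n|)$.

Call $t$ *flagged* if $\|t\|\in B(S(\pi))$, where $u(t)\prec\pi\in2^\omega$. This does not depend on the choice of $\pi$, because $|u_n|\ge n$.

A node $t$ with $u=u(t)$ owns the following vertices:

- $y_t$ and $d_t$, and $\bar y_t$ if $|t|\ge2$;
- $b_{t,w}$ for $w\succeq u$;
- $e_{t,w}$, $f_{t,w}$ and $a_{t,w}$ for $w\succ u$;
- $p_{t,v,w}$ for $u\prec v\prec w$.

With $i\in\{0,1\}$, the edges of $G_S$ are
$$
\begin{aligned}
&y_t\to b_{t,u},\qquad b_{t,w}\to e_{t,wi}\to f_{t,wi}\to a_{t,wi}\to b_{t,wi},\qquad f_{t,wi}\to e_{t,w(1-i)},\\
&a_{t,w}\to y_{t^-w},\qquad b_{t,w}\to p_{t,v,w},\qquad p_{t,v,w}\to\bar y_{tv},\qquad p_{t,v,w}\to\bar y_{tw},\qquad\bar y_t\to y_t,\\
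&b_{t,u}\to d_t\to p_{t,v,w}\qquad\text{if $t$ is flagged.}
\end{aligned}
$$

The map $S\mapsto G_S$ is continuous. The only cycles are the 4-cycles $e_{t,w0}\,f_{t,w0}\,e_{t,w1}\,f_{t,w1}$. The domination argument of Lemma 2.2 applies unchanged, so every ray is dominated by at most one vertex.

For $\pi\in2^\omega$, let $G_S^\pi$ be induced by the vertices all of whose indexing words are initial segments of $\pi$. Identify these words with their lengths. Then $G^\pi_S$ is $G$ with each edge $b\to a$ subdivided twice, and with $d_t$ isolated when $t\notin B(S(\pi))$. In particular it is acyclic.

**Proposition 5.1.** *If $S(\pi)$ is well-founded, then $G_S^\pi$ has no kernel.*

*Proof.* Suppose it has one. Define $m(t)$ as in Lemma 2.1, except that for unflagged $t$ we ignore $d_t$ and put $m(t)=\infty$ if the list has fewer than two true members. Subdividing an edge twice does not change the value it transmits, so (1) holds whenever $m(t)$ is finite.

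If $m$ is finite at all children of $t$, then by (1) the list of $t$ has infinitely many true members, so $m(t)$ is finite. Thus a node with $m=\infty$ is unflagged and has a child with $m=\infty$. By Lemma 3.2 there is no such node. The minimality argument of Lemma 2.1 now gives a contradiction. ∎

### 5.2 The converse

**Proposition 5.2.** *If every $S(\pi)$ is ill-founded, then $G_S$ is kernel-perfect.*

*Proof.* Let $C$ be an induced subgraph. We find a kernel of $C$.

**Step 1: each spine has one direction.** Let $K_0$ be the union of all pairs $\{e_{t,w0},e_{t,w1}\}$ contained in $C$. It is independent, and each of its successors points back into it; that is, it is a semikernel [7]. Delete $K_0$ and its predecessors. Adding $K_0$ to a kernel of the remainder gives a kernel of $C$. So we may assume that $C$ contains no such pair. Then $C$ is acyclic.

For each node $t$, choose $\pi_t\succ u(t)$ in $2^\omega$ bit by bit, so that $e_{t,w(1-i)}\notin C$ whenever $u(t)\preceq w$ and $wi\prec\pi_t$. The *spine* of $t$ is the ray of $G_S$ that starts at $y_t$ and runs through the $b,e,f,a$-vertices of $t$ along $\pi_t$. Its $b$-vertices have odd distance from $y_t$, and its $a$-vertices have even distance.

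The $b,e,f,a$-vertices of $C$ that lie on no spine have finite out-degree, and no other vertex of $C$ points to them. By (F), any kernel of the rest extends to them. So we delete them too. From now on, vertices outside $C$ count as false and carry no equation.

**Step 2: reduction to a labelling problem.** A *list* for $t$ is an assignment $\mathbf y=(\mathbf y_v)_{v\succ u(t)}$ of values to the vertices $y_{tv}$. It determines the values of all $\bar y_{tv}$, all $p_{t,v,w}$ and $d_t$.

Let $\sigma_t(\mathbf y)$ be the least $|w|$ such that $w\prec\pi_t$ and some $p_{t,v,w}$ is true, and $\infty$ if there is none. This depends only on the coordinates along $\pi_t$. If it is finite, it is determined by finitely many of them.

The *stop value* of the list is $|u(t)|$ if $t$ is flagged and $d_t$ is true, and $\sigma_t(\mathbf y)$ otherwise. It locates the first $b$-vertex on the spine of $t$ with a true successor off the spine. It belongs to
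$$X_t=\{|u(t)|,\,|u(t)|+1,\dots\}\cup\{\infty\},$$
which we topologize so that the integers converge to $\infty$.

Let $c=tv$ be a child of $t$, let $m\in X_c$, and let $\mathbf y$ be a list for $t$. Call a vertex on the spine of $c$ *blocked* if it lies outside $C$, or is $a_{c,w}$ with $\mathbf y_w=1$, or is $b_{c,w}$ with $|w|=m$.

If the first blocked vertex has distance $n$ from $y_c$, put $Q_c(m,\mathbf y)=\{n\bmod2\}$. If no vertex is blocked, put $Q_c(m,\mathbf y)=\{0,1\}$.

When the list of $c$ has stop value $m$, this is exactly the set of values of $y_c$ in solutions of the equations on its spine. Indeed, a solution exists by (F), the first blocked vertex is false, and the values before it alternate. If nothing is blocked, both alternating assignments work.

Put $g_c=\min Q_c$. Both $Q_c$ and $g_c$ involve only coordinates $w$ with $v\prec w\prec\pi_c$. They have the following properties.

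- **(Q1)** The condition $\mathbf y_v\in Q_c(m,\mathbf y)$ is closed in $(m,\mathbf y)$, since a failure is witnessed by a finite part of the spine.
- **(Q2)** For fixed $m$, the function $g_c(m,\cdot)$ depends on finitely many coordinates. This is clear if $m$ is finite or the spine has a vertex outside $C$. Otherwise only $a$-vertices can be blocked, and $g_c(m,\cdot)=0$.
- **(Q3)** For fixed $\mathbf y$, the value $g_c(m,\mathbf y)$ is the same for all large finite $m$. Call it $\bar g_c(\mathbf y)$. It is given by the first vertex blocked when $m=\infty$, and equals $1$ if there is none.

Say that $\mathbf y$ *fits* $(m_{tv})_v$ if $\mathbf y_v\in Q_{tv}(m_{tv},\mathbf y)$ for all $v$. By (Q2) and (F), every tuple has a fitting list. These definitions and this conclusion also apply when $t$ is the empty sequence.

For a node $t$, let $R_t((m_{tv})_v)$ be the nonempty set of stop values of fitting lists. A labelling of the forest of nodes yields a kernel of $C$: choose a witnessing list for each node and any fitting list for the empty sequence, and then fill in the spines.

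Suppose there is no labelling. By Lemma 3.1 there is a least $\lambda$ for which
$$L=\{t:A_t^\lambda=\varnothing\}$$
is nonempty. Since every $R_t(z)$ is nonempty, $\lambda$ is a limit ordinal.

For Steps 3–5, fix $t\in L$. Put $\pi=\pi_t$ and $I=\{v:u(t)\prec v\prec\pi\}$. Call a word $v\succ u(t)$ *critical* if $tv\in L$ and $\pi_{tv}=\pi$. Critical words lie in $I$.

**Step 3: removing the noncritical children.** *There are functions $F_v:2^I\to2$ for noncritical $v\in I$, each depending on finitely many coordinates longer than $v$, with the following property. For every $\alpha<\lambda$ one can choose $m_{tv}\in A_{tv}^\alpha$ for all noncritical $v$, and values $\mathbf y_v$ for $v\notin I$, such that for all values of $\mathbf y{\restriction}I$,*
$$g_{tv}(m_{tv},\mathbf y)=\begin{cases}\mathbf y_v&\text{if }v\notin I,\\ F_v(\mathbf y{\restriction}I)&\text{if $v\in I$ is noncritical.}\end{cases}$$

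If $v$ is noncritical and $\pi_{tv}=\pi$, then $tv\notin L$. Fix $m_{tv}\in A_{tv}^\lambda$ and put $F_v=g_{tv}(m_{tv},\cdot)$.

Divide the other noncritical words into groups $W_n$, according to the length $n$ of the longest common initial segment of $\pi_{tv}$ and $\pi$. The set $W_n\cap I$ is finite. For $v\in W_n\setminus I$, the function $g_{tv}$ involves only coordinates in $W_n\setminus I$. For $v\in W_n\cap I$, it may also involve coordinates $w\in I$ with $|v|<|w|\le n$.

For each $\alpha<\lambda$, choose $m_{tv}\in A^\alpha_{tv}$ for $v\in W_n$, and solve the equations on $W_n\setminus I$ by (F). Substituting this solution turns each $g_{tv}(m_{tv},\cdot)$ with $v\in W_n\cap I$ into a function of a fixed finite set of coordinates in $I$.

There are only finitely many possibilities for the resulting tuple of functions, so one occurs for unboundedly many $\alpha<\lambda$. Since the sets $A^\alpha_{tv}$ decrease, that tuple is available for every $\alpha$. Take it as $(F_v)_{v\in W_n\cap I}$. The choices in different groups are independent, which proves Step 3.

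**Step 4: a limit list.** *For each $N$ there is $\mathbf y^*\in2^I$ such that, for every $\alpha<\lambda$:*

- **(a)** *$\mathbf y^*$ extends to a list fitting a tuple with $m_{tv}=\infty$ for critical $v$ of length greater than $N$, and $m_{tv}\in A^\alpha_{tv}$ for all other $v$;*
- **(b)** *$\mathbf y^*$ is a limit of restrictions to $I$ of lists fitting tuples in $\prod_vA^\alpha_{tv}$.*

Call $v\in I$ *long* if $|v|>N$, and *short* otherwise. For each $\beta<\lambda$, choose $m_v^\beta\in A_{tv}^\beta$ for all critical $v$. By (F), choose $\mathbf y^\beta\in2^I$ solving
$$\mathbf y_v=g_{tv}(m_v^\beta,\mathbf y)\quad(v\text{ critical}),\qquad \mathbf y_v=F_v(\mathbf y)\quad(v\text{ noncritical}).$$
For critical $v$ we have $A^\lambda_{tv}=\varnothing$. So as $\beta\to\lambda$, the value $m_v^\beta$ is eventually finite and tends to $\infty$.

Let $\mathbf y'$ be a cluster point of the net $(\mathbf y^\beta)_{\beta<\lambda}$ in the compact space $2^I$. Let $\mathbf y^*$ agree with $\mathbf y'$ on long words. Define it on short words in order of decreasing length, using $\bar g_{tv}$ for critical $v$ and $F_v$ for noncritical $v$.

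Then $\mathbf y^*_v=F_v(\mathbf y^*)$ for every noncritical $v\in I$; for long $v$ this follows by continuity. By (Q1), $\mathbf y_v^*\in Q_{tv}(\infty,\mathbf y^*)$ for long critical $v$. Given $\alpha$, choose for each short critical $v$ a finite $m_{tv}\in A_{tv}^\alpha$ so large that $g_{tv}(m_{tv},\mathbf y^*)=\mathbf y^*_v$. Together with Step 3, this proves (a).

For (b), keep these finite values $m_{tv}$. The equations at short words then involve only finitely many coordinates. Take $\beta\ge\alpha$, use $m_v^\beta$ at long critical words, and combine $\mathbf y^*$ on short words with $\mathbf y^\beta$ on long words. The equations at long words hold. Those at short words hold once $\mathbf y^\beta$ is close enough to $\mathbf y'$. These combinations approach $\mathbf y^*$, and Step 3 extends them to fitting lists.

**Step 5: descent.** For $c\in L$, let $\rho(c)<\lambda$ be the largest $\alpha$ with $\infty\in A_c^\alpha$. It exists because we take intersections at limits. We claim:

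- **(i)** *there are infinitely many critical words;*
- **(ii)** *if $t$ is unflagged, infinitely many critical $v$ satisfy $\rho(tv)<\rho(t)$.*

Suppose (i) fails, and take $N$ above the lengths of all critical words. By (a), each $A_t^{\alpha+1}$ with $\alpha<\lambda$ contains $\sigma_t(\mathbf y^*)$ or $|u(t)|$. One of these two values then lies in $A_t^\lambda$, contradicting $t\in L$.

Suppose (ii) fails, and take $N$ such that $\infty\in A_{tv}^{\rho(t)}$ for all long critical $v$. Since $t$ is unflagged, its stop values are given by $\sigma_t$. By (a), $\sigma_t(\mathbf y^*)\in A_t^{\rho(t)+1}$, so $\sigma_t(\mathbf y^*)$ is finite. Hence $\sigma_t$ is constant near $\mathbf y^*$. By (b), this value lies in $A_t^{\alpha+1}$ for every $\alpha<\lambda$, again contradicting $t\in L$.

**Step 6: the contradiction.** Choose $\pi$ such that $L_\pi=\{t\in L:\pi_t=\pi\}$ is nonempty. Put $B=B(S(\pi))$. Since $S(\pi)$ is ill-founded, Lemma 3.2 supplies a set $H$.

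By (ii), a node $s\in L_\pi$ with least $\rho$ is flagged, so $\|s\|\in B\subseteq H$. By (i) and (H1), some child $t\in L_\pi$ of $s$ has $\|t\|\in H\setminus B$.

Among all $t\in L_\pi$ with $\|t\|\in H\setminus B$, take one with least $\rho$. It is unflagged. By (ii) and (H1), it has a child of the same kind with smaller $\rho$. This contradiction shows that a labelling exists, so $C$ has a kernel. ∎

### 5.3 Proofs of Theorem C and Corollary D

Kernel-perfectness says that for every vertex set there is a subset satisfying an arithmetical condition. So it is $\mathbf\Pi^1_2$. By Propositions 5.1 and 5.2,
$$G_S\text{ is kernel-perfect}\iff S(\pi)\text{ is ill-founded for every }\pi\in2^\omega .$$
This proves $\mathbf\Pi^1_2$-completeness within the stated class.

For the acyclic case, given $T$, let $S$ have all its sections equal to $T$, and fix any $\pi$. The acyclic digraph $G_S^\pi$ has no kernel if $T$ is well-founded. It is kernel-perfect if $T$ is ill-founded. This proves Theorem C. ∎

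For Corollary D, the class $\{D:F\sqsubseteq D\text{ for some }F\in\mathcal F\}$ is analytic. Suppose either equivalence held for all countable safe acyclic digraphs. Taking the preimage under $T\mapsto D_T$ or $T\mapsto G_S^\pi$, respectively, would make the set of well-founded trees analytic, which it is not. ∎

## 6. Open questions

1. Is a countable digraph kernel-perfect if it has no odd cycle and no dominated ray at all? Theorem A shows that one dominating vertex per ray is too many, and [14] shows that countability would be needed.
2. Theorem B concerns arbitrary Boolean functions, as in [8, 9], and its proof uses choice. Is the class of countable digraphs carrying a Borel network without a solution also non-analytic?
3. What is the exact complexity of the class of countable dangerous digraphs?
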